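# A short proof of Lipschitz stability for piecewise constant Lamé coefficients, valid for Lipschitz interfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, Francini, Morassi, Rosset and Vessella proved that piecewise constant Lamé coefficients depend Lipschitz continuously on the local Dirichlet-to-Neumann map when the interfaces contain $C^{1,\alpha}$ portions. We give a short, self-contained proof. It uses no biphase fundamental solution, no regularity theory for transmission problems and no quantitative unique continuation. As in the original theorem, the constant depends only on the a priori data and not on the particular partition. The interfaces need only be Lipschitz.

## 1. The result

### Setting

Fix $r_0,L,A>0$, $N\in\mathbb N$, $\alpha_0\in(0,1]$ and $\beta_0\in(0,2]$. Write $x=(x',x_3)\in\mathbb R^3$. A *profile* is an $L$-Lipschitz function $\varphi:\mathbb R^2\to\mathbb R$ with $\varphi(0)=0$.

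A bounded connected open set $D$ is *of Lipschitz class* if each of its boundary points is the origin of orthonormal coordinates in which
$$D\cap B(0,r_0)=\{x\in B(0,r_0):x_3>\varphi(x')\}$$
for some profile $\varphi$.

A *window* of radius $\rho$ is a cylinder $Q=\{|x'|<\rho,\ |x_3|<L\rho\}$, in some orthonormal coordinates, together with a profile $\varphi$. Its two halves
$$Q^\pm=\{x\in Q:\ \pm(x_3-\varphi(x'))>0\}$$
are connected and fill $Q$ up to a null set.

**(G) Geometry.** The body $\Omega$ and the disjoint cells $D_1,\dots,D_N\subset\Omega$ are of Lipschitz class, with $\overline\Omega=\bigcup_j\overline{D_j}$ and $|D_j|\le Ar_0^3$. The set $\Sigma\subset\partial\Omega$ is relatively open. For every $j$ there are a chain of indices $j_1=1,\dots,j_M=j$ and windows $Q_1,\dots,Q_M$ of radius $r_0$ such that
$$Q_k^+\subset D_{j_{k-1}},\qquad Q_k^-\subset D_{j_k},\qquad\text{where } D_{j_0}:=\mathbb R^3\setminus\overline\Omega .$$
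Moreover, $Q_1\cap\partial\Omega\subset\Sigma$, and $Q_k\subset\Omega$ for $k\ge2$.

**(C) Coefficients.** On $D_j$ the tensor $\mathbb C$ acts on symmetric matrices by $\mathbb CS=\lambda_j(\operatorname{tr}S)I+2\mu_jS$, where the constants satisfy
$$\alpha_0\le\mu_j\le\alpha_0^{-1},\qquad \lambda_j\le\alpha_0^{-1},\qquad 2\mu_j+3\lambda_j\ge\beta_0 .$$

The norm $\|\cdot\|_\infty$ of an isotropic tensor is the larger of the sup norms of its two Lamé coefficients. Put $e(u)=\frac12(\nabla u+\nabla u^T)$.

Let $H^{1/2}_{co}(\Sigma)$ consist of the elements of $H^{1/2}(\partial\Omega)$ supported in $\Sigma$. The local Dirichlet-to-Neumann map is the symmetric bilinear form on this space given by
$$\langle\Lambda^\Sigma_{\mathbb C}\,u|_{\partial\Omega},\,v|_{\partial\Omega}\rangle=r_0^{-2}\int_\Omega\mathbb Ce(u):e(v),$$
where $u,v\in H^1(\Omega)$ and $\operatorname{div}(\mathbb Ce(u))=0$. Its norm is denoted by $\|\cdot\|_\star$.

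As in [1], Sobolev norms are made dilation invariant by inserting powers of $r_0$. The only other property of the $H^{1/2}$ norm that we use is the trace inequality, whose constant depends only on $L,A,N$.

**Theorem.** *There is a constant $C=C(L,A,N,\alpha_0,\beta_0)$ such that, for every geometry satisfying* (G) *and all $\mathbb C,\bar{\mathbb C}$ satisfying* (C),
$$\|\mathbb C-\bar{\mathbb C}\|_\infty\le C\,r_0\,\|\Lambda^\Sigma_{\mathbb C}-\Lambda^\Sigma_{\bar{\mathbb C}}\|_\star .$$

Assumption (A2) of [1] is (C). Assumption (A1) of [1] implies (G), and additionally requires a $C^{1,\alpha}$ bound on the profiles of the windows. So the Theorem contains the main theorem of [1].

### Earlier work

Alessandrini and Vessella [2] proved the analogous result for conductivities. Beretta, Francini and Vessella [3] proved the Theorem for flat windows, and [4] treats time-harmonic waves with flat windows.

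The $C^{1,\alpha}$ case is due to [1], and I know of no other proof of it. That proof uses:

- Rongved's explicit biphase fundamental solution;
- its asymptotic comparison, from [5], with the fundamental solution for a curved interface;
- the Li–Nirenberg gradient estimates;
- three spheres inequalities iterated in cones;
- a stability estimate for the Cauchy problem.

Softer arguments are known for related statements, but they do not give this theorem. The monotonicity proof in [6] requires $\mu$ to be Lipschitz continuous and the two pairs of coefficients to be ordered. The abstract principle of Bourgeois [7] assumes injectivity of the forward map and of its derivative. That of Cârstea [8] assumes uniqueness and gives a Hölder estimate. In all three the geometry is fixed. Rüland and Sincich [9] treat the Schrödinger equation with flat interfaces, using quantitative Runge approximation and a known boundary stability theorem.

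### What is new

The proof is new, and so, to my knowledge, is the removal of the $C^{1,\alpha}$ hypothesis. There are three points.

1. We take one weak limit $T$ of normalized differences of Green operators. This gives both the Lipschitz rate and the uniformity in the geometry. No derivative of the forward map appears.
2. Changing the tensor on the explored side of an interface only produces a source on that side, and $T$ vanishes on pairs of such sources. We can therefore probe the next cell with solutions for a *homogeneous* medium.
3. A solution that vanishes on one side of an interface solves a *constant coefficient* system across it. Unique continuation therefore reduces to analyticity.

Besides basic functional analysis and Sobolev space theory, we use only the fact that biharmonic distributions are real analytic. The argument is by contradiction, so it does not compute $C$. The statement in [1] gives no value for $C$ either, although its proof is constructive in principle.

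Several ideas are borrowed. Working cell by cell goes back to Kohn and Vogelius [10], and probing with singular solutions to Isakov [11] and Alessandrini [12]. The auxiliary exterior cell and the use of the difference of Green functions come from [2]. Compactness of normalized coefficient differences is used in [6, 7]. Gradients of harmonic functions are a known way to isolate the shear modulus; see, for example, [13].

## 2. The normalized difference of Green operators

Both sides of the estimate are dilation invariant, so let $r_0=1$. In this section $c$ denotes constants depending only on $L,A,N,\alpha_0,\beta_0$. Suppose $\mathbb C\ne\bar{\mathbb C}$ and put
$$E=\|\mathbb C-\bar{\mathbb C}\|_\infty,\qquad \delta=\|\Lambda^\Sigma_{\mathbb C}-\Lambda^\Sigma_{\bar{\mathbb C}}\|_\star/E .$$
We must bound $\delta$ from below.

Choose a chain ending in a cell where $E$ is attained. Erase its loops, so that its cells are distinct and $M\le N$. Relabel these cells $D_1,\dots,D_M$, and shrink the windows to radius $1/2$. Put
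$$D_0=Q_1^+,\qquad V=\Omega\cup Q_1 .$$
Extend both tensors outside $\Omega$ by $\lambda=0$, $\mu=1$, and let $\mathbb H=(\mathbb C-\bar{\mathbb C})/E$. A subscript $k$ denotes the value of a tensor on $D_k$. Then
$$\|\mathbb H\|_\infty=1,\qquad \mathbb H_0=0,\qquad \|\mathbb H_M\|_\infty=1. \tag{1}$$

Let $H^1=H^1(\mathbb R^3;\mathbb R^3)$, with dual $H^{-1}$. Regard $H^1_0(V)$ as a subspace of $H^1$. Write $\mathcal Lu=-\operatorname{div}(\mathbb Ce(u))$. Barred objects are defined in the same way from $\bar{\mathbb C}$.

By (C), $\mathbb CS:S\ge\min(2\alpha_0,\beta_0)|S|^2$ for symmetric $S$. For $v\in H_0^1(V)$, the Korn and Sobolev inequalities give
$$\|\nabla v\|_2^2\le2\|e(v)\|_2^2,\qquad \|v\|_2\le|V|^{1/3}\|v\|_6\le c\|\nabla v\|_2 .$$
By Lax–Milgram, each $f\in H^{-1}$ therefore determines a unique $Gf\in H^1_0(V)$ with
$$\int\mathbb Ce(Gf):e(v)=\langle f,v\rangle\qquad\text{for all }v\in H^1_0(V).$$
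The operator $G:H^{-1}\to H^1$ is symmetric, $\|G\|\le c$, and $G\mathcal L\phi=\phi$ for $\phi\in C_c^\infty(V)$.

Define the symmetric operator
$$T=(\bar G-G)/E .$$
Test the equation for $Gf$ with $\bar Gg$, test the equation for $\bar Gg$ with $Gf$, and subtract. This gives
$$\langle f,Tg\rangle=\int\mathbb H\,e(Gf):e(\bar Gg). \tag{2}$$
In particular $\|T\|\le c$, however small $E$ is.

Now let $f,g\in C_c^\infty(D_0)$. Then $u=Gf$ and $\bar u=\bar Gg$ solve their respective homogeneous systems in $\Omega$. They are limits of elements of $C_c^\infty(V)$, so their traces are supported in $\overline{Q_1}\cap\partial\Omega\subset\Sigma$. Since $\mathbb H=0$ outside $\Omega$, the right side of (2) equals
$$E^{-1}\langle(\Lambda^\Sigma_{\mathbb C}-\Lambda^\Sigma_{\bar{\mathbb C}})\,u|_{\partial\Omega},\,\bar u|_{\partial\Omega}\rangle .$$
The trace inequality yields
$$|\langle f,Tg\rangle|\le c\,\delta\,\|f\|_{H^{-1}}\|g\|_{H^{-1}}\qquad\text{for }f,g\in C_c^\infty(D_0). \tag{3}$$

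## 3. Passing to a limit

Suppose the Theorem is false. Then there is a sequence of geometries and pairs of tensors, all with the same a priori data, for which $\delta^n\to0$. We mark the objects of Section 2 with a superscript $n$. **From now on, symbols without $n$ denote limits.** We pass to subsequences freely. We may assume that $M$ is constant and that $Q_1^n$ is centred at the origin.

### The geometry

This subsection is needed only to make $C$ independent of the partition. For a fixed geometry and chain one can take $W_k=D_k$ below.

Put $[D]_h=\{x:\operatorname{dist}(x,\mathbb R^3\setminus D)>h\}$. We use the following elementary fact. It is known [14, Proposition 5.5], and Section 5 gives a proof.

**Lemma 1.** *If $D$ is of Lipschitz class with $r_0=1$, and $0<h\le\frac1{10(1+L)^2}$, then $[D]_h$ is connected.*

Fix such an $h$ with $h<\frac{L}{4(1+L)}$. Let $a_k^{n,\pm}$ be the points with coordinates $(0,0,\pm L/4)$ in the window $Q_k^n$. Each has distance more than $h$ from the complement of its half of the window. So for $1\le k<M$, both $a_k^{n,-}$ and $a_{k+1}^{n,+}$ lie in $[D_k^n]_h$.

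The balls $B(z,h/2)$ with $z\in\frac h2\mathbb Z^3$ cover $\mathbb R^3$. For $1\le k<M$, let $Z_k^n$ be the union of those that meet $[D_k^n]_h$. Then
$$[D_k^n]_h\subset Z_k^n\subset D_k^n,$$
and $Z_k^n$ is connected by Lemma 1.

Since $|D_k^n|\le A$, the number of balls in $Z_k^n$ is bounded, and hence so is its diameter. By induction along the chain, all the windows and all the sets $Z_k^n$ lie in a fixed bounded set. Thus there are only finitely many possibilities for $Z_k^n$, and we may assume that $Z_k^n=Z_k$ does not depend on $n$.

We may also assume that the centres and coordinate frames of the windows converge. By Arzelà–Ascoli, we may assume that their profiles converge locally uniformly. This gives limit windows $Q_k$. Each compact subset of $Q_k$, or of $Q_k^\pm$, lies in $Q_k^n$, or in $(Q_k^n)^\pm$, for large $n$. Define
$$W_0=Q_1^+,\qquad W_k=Q_k^-\cup Z_k\cup Q_{k+1}^+\quad(1\le k<M),\qquad W_M=Q_M^- .$$

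These open sets are connected, because $a_k^{n,-}\in Z_k\cap Q_k^-$ and $a_{k+1}^{n,+}\in Z_k\cap Q_{k+1}^+$ for large $n$. Each compact subset of $W_k$ lies in $D_k^n$ for large $n$, so the $W_k$ are disjoint. Up to a null set they fill the open set
$$O=W_0\cup\dots\cup W_M\cup Q_1\cup\dots\cup Q_M .$$
Each compact subset of $O$ lies in $V^n$ for large $n$.

### The tensors and the operator

We may assume that the constant tensors $\mathbb C_k^n,\bar{\mathbb C}_k^n,\mathbb H_k^n$ converge to $\mathbb C_k,\bar{\mathbb C}_k,\mathbb H_k$. Let $\mathbb C,\bar{\mathbb C},\mathbb H$ take these values on $W_k$. Then $\mathbb C^n,\bar{\mathbb C}^n,\mathbb H^n$ converge to $\mathbb C,\bar{\mathbb C},\mathbb H$ boundedly and almost everywhere in $O$. The bounds in (C) and the relations (1) persist. It may happen that $\mathbb C=\bar{\mathbb C}$; this makes no difference below.

The $T^n$ are uniformly bounded and $H^{-1}$ is separable. A diagonal argument therefore gives a bounded symmetric operator $T:H^{-1}\to H^1$ with $\langle f,T^ng\rangle\to\langle f,Tg\rangle$ for all $f,g$. By the uniform bound,
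$$\langle f^n,T^ng^n\rangle\to\langle f,Tg\rangle\qquad\text{whenever } f^n\to f,\ g^n\to g\text{ in }H^{-1}.$$

Say that $T$ *vanishes on* an open set $W$ if $\langle f,Tg\rangle=0$ for all $f,g\in C_c^\infty(W)$. The limit has three properties. Here $\phi,\psi\in C_c^\infty(O)$ and $g\in H^{-1}$ are arbitrary.

**(a)** $\displaystyle\langle\mathcal L\phi,T\bar{\mathcal L}\psi\rangle=\int\mathbb He(\phi):e(\psi)$.

**(b)** If $\mathbb He(\phi)=0$, then $\langle\mathcal L\phi,Tg\rangle=0$.

**(c)** $T$ vanishes on $W_0$.

Indeed, dominated convergence gives $\mathcal L^n\phi\to\mathcal L\phi$ and $\bar{\mathcal L}^n\psi\to\bar{\mathcal L}\psi$ in $H^{-1}$, and $\mathbb H^ne(\phi)\to\mathbb He(\phi)$ in $L^2$. For large $n$, identity (2) gives
$$\langle\mathcal L^n\phi,T^ng\rangle=\int\mathbb H^ne(\phi):e(\bar G^ng).$$
Since $\bar G^ng$ is bounded in $H^1$, this proves (b). Taking $g=\bar{\mathcal L}^n\psi$, so that $\bar G^ng=\psi$, proves (a). Property (c) follows from (3) and $\delta^n\to0$.

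## 4. Crossing a window

**Lemma 2.** *If $\mathbb H_{k-1}=0$ and $T$ vanishes on $Q_k^+$, then $\mathbb H_k=0$.*

**Lemma 3.** *If $\mathbb H_{k-1}=\mathbb H_k=0$ and $T$ vanishes on $Q_k^+$, then $T$ vanishes on $W_k$.*

**Proof of the Theorem.** We know that $\mathbb H_0=0$ and that $T$ vanishes on $W_0$. Since $Q_k^+\subset W_{k-1}$, the two lemmas show by induction that $\mathbb H_k=0$ and that $T$ vanishes on $W_k$, for every $k\le M$. This contradicts $\|\mathbb H_M\|_\infty=1$. ∎

**Proof of Lemma 2.** By isotropy we may work in the coordinates of $Q=Q_k$. Let $\mathcal L_k=-\operatorname{div}(\mathbb C_ke(\cdot))$, an operator with constant coefficients on all of $\mathbb R^3$.

*Step 1: removing the interface.* Let $X$ be the closure of $C_c^\infty(Q^+)$ in $H^{-1}$. By continuity,
$$\langle f,Tg\rangle=0\qquad\text{for }f,g\in X. \tag{4}$$
The space $X$ contains $\operatorname{div}F$ for every matrix field $F\in L^2$ that vanishes outside $Q^+$, because $C_c^\infty(Q^+)$ is dense in $L^2(Q^+)$. Hence, for $\phi\in C_c^\infty(Q)$,
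$$\mathcal L\phi-\mathcal L_k\phi=\operatorname{div}\big(\mathbf 1_{Q^+}(\mathbb C_k-\mathbb C_{k-1})e(\phi)\big)\in X. \tag{5}$$

*Step 2: concentrating a solution.* Let $U$ be a smooth solution of $\mathcal L_kU=0$ in $\mathbb R^3\setminus\{0\}$, homogeneous of degree $-1$ or $-2$. Cut it off near the origin to get a field $\Phi\in C^\infty(\mathbb R^3)$ that equals $U$ for $|x|\ge1$. At infinity $\Phi=O(|x|^{-1})$ and $\nabla\Phi=O(|x|^{-2})$, so $\nabla\Phi\in L^2(\mathbb R^3)$.

Put $p=(0,0,1+L)$. Since $1+L>\sqrt{1+L^2}$, the closed balls $\overline B(\pm rp,r)$ lie in the cones $\{\pm x_3>L|x'|\}$. For small $r>0$ they therefore lie in $Q^\pm$. Fix a scalar function $\chi\in C_c^\infty(Q)$ equal to $1$ near $0$, and set
$$\Phi_r(x)=r^{-1/2}\,\Phi(x/r-p),\qquad \phi_r=\chi\Phi_r .$$

The norm $\|\nabla\Phi_r\|_2$ does not depend on $r$. On the support of $\nabla\chi$, both $\Phi_r$ and $\nabla\Phi_r$ are uniformly $O(r^{1/2})$. So, as $r\to0$,
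$$e(\phi_r)=\chi\, e(\Phi_r)+o(1),\qquad \mathcal L_k\phi_r=\chi\,\mathcal L_k\Phi_r+o(1)\qquad\text{in }L^2. \tag{6}$$

The first relation shows that $\mathcal L\phi_r$ is bounded in $H^{-1}$. In the second, $\chi\mathcal L_k\Phi_r$ is smooth and supported in $\overline B(rp,r)\subset Q^+$, so it belongs to $X$. By (5), the distance in $H^{-1}$ from $\mathcal L\phi_r$ to $X$ tends to $0$.

Let $\bar U$ be a solution of the same kind for $\bar{\mathbb C}_k$, and construct $\bar\phi_r$ in the same way. Then $\bar{\mathcal L}\bar\phi_r$ is also bounded, and its distance to $X$ tends to $0$. By (a) and (4),
$$\int\mathbb He(\phi_r):e(\bar\phi_r)=\langle\mathcal L\phi_r,T\bar{\mathcal L}\bar\phi_r\rangle\longrightarrow0 .$$
Now use (6) and the fact that $\mathbb H=0$ on $Q^+$. We obtain
$$\int_{Q^-}\chi^2\,r^{-3}\,q(x/r-p)\,dx\longrightarrow0,\qquad\text{where } q=\mathbb H_ke(U):e(\bar U).$$
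For small $r$, the ball $B(-rp,r)\subset Q^-$ contributes exactly $\int_{B(-2p,1)}q$ to this integral, a number independent of $r$. Consequently,
$$\text{if $q$ does not change sign in }\mathbb R^3\setminus\{0\},\text{ then } q(-2p)=0. \tag{7}$$

*Step 3: two choices of solutions.* Let $\ell,m$ be the Lamé coefficients of $\mathbb H_k$, and let $\lambda,\mu$ be those of $\mathbb C_k$. Then
$$q=\ell\,\operatorname{div}U\,\operatorname{div}\bar U+2m\,e(U):e(\bar U),\qquad -\mathcal L_k=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div}.$$

First take $U=\bar U=\nabla|x|^{-1}$. This field is harmonic and divergence free, so it solves both systems. We get
$$q=2m\,\big|\nabla^2|x|^{-1}\big|^2=12\,m\,|x|^{-6},$$
and (7) gives $m=0$.

Next take Kelvin's solution
$$U=2(\lambda+2\mu)\,|x|^{-1}(0,0,1)-(\lambda+\mu)\,\nabla\partial_3|x| .$$
From $\Delta|x|=2|x|^{-1}$ we find, away from the origin,
$$\operatorname{div}U=2\mu\,\partial_3|x|^{-1},\qquad \Delta U=-2(\lambda+\mu)\nabla\partial_3|x|^{-1},$$
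so indeed $\mathcal L_kU=0$. Define $\bar U$ by the same formula with the coefficients $\bar\lambda,\bar\mu$ of $\bar{\mathbb C}_k$. Since $m=0$,
$$q=4\,\ell\,\mu\bar\mu\,x_3^2\,|x|^{-6}.$$
As $\mu,\bar\mu\ge\alpha_0>0$, (7) gives $\ell=0$. ∎

**Proof of Lemma 3.** We first show that, for every $g\in H^{-1}$,
$$Tg=0\text{ in }Q_k^+\quad\Longrightarrow\quad Tg=0\text{ in }W_k. \tag{8}$$
Put $w=Tg\in H^1$. The open set $Y=Q_k\cup W_k$ is connected, and $\mathbb H=0$ almost everywhere in $Y$. By (b),
$$\int\mathbb Ce(w):e(\phi)=0\qquad\text{for all }\phi\in C_c^\infty(Y).$$
On $Q_k^+$ we have $e(w)=0$, and almost everywhere else in $Y$ we have $\mathbb C=\mathbb C_k$. So we may replace $\mathbb C$ by $\mathbb C_k$ in this identity. With $\lambda,\mu$ the coefficients of $\mathbb C_k$, this says
$$\mu\Delta w+(\lambda+\mu)\nabla\operatorname{div}w=0\quad\text{in }Y.$$
Since $\lambda+2\mu>0$, taking the divergence gives $\Delta\operatorname{div}w=0$. Applying $\Delta$ to the system then gives $\Delta^2w=0$. Thus $w$ is real analytic in $Y$. It vanishes in $Q_k^+$, hence in all of $Y$. This proves (8).

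Now let $f\in C_c^\infty(Q_k^+)$ and $g\in C_c^\infty(W_k)$. By hypothesis $Tf=0$ in $Q_k^+$, so $Tf=0$ in $W_k$ by (8). By symmetry,
$$\langle f,Tg\rangle=\langle g,Tf\rangle=0 .$$
Since $f$ is arbitrary, $Tg=0$ in $Q_k^+$. A second use of (8) gives $Tg=0$ in $W_k$, as required. ∎

## 5. Proof of Lemma 1

Put $K=1+L$, $t=Kh$ and $d(x)=\operatorname{dist}(x,\mathbb R^3\setminus D)$. We claim that, for every $z\in D$, the set $[D]_h\cap B(z,t)$ is nonempty and lies in a single component of $[D]_h$.

The claim proves the lemma. A point of $[D]_h\cap B(z,t)$ also lies in $B(\tilde z,t)$ for all $\tilde z$ near $z$. So the component is a locally constant function of $z$, and it is constant because $D$ is connected. It contains $z$ whenever $z\in[D]_h$.

If $d(z)\ge2t$, then $B(z,t)\subset[D]_h$ and the claim is clear.

Otherwise use the coordinates at a boundary point nearest to $z$, so that $|z|<2t$. All points considered below have norm less than $3t+2Kt\le5K^2h\le\frac12$. In $B(0,\frac12)$ the function $d$ equals the distance to the subgraph $\{x_3\le\varphi(x')\}$. Hence it is nondecreasing in $x_3$ there, and the points $z_s=z+(0,0,s)$ satisfy
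$$d(z_s)\ge\frac{s}{\sqrt{1+L^2}}>\frac sK\qquad(0<s\le2Kt).$$
For $s$ slightly smaller than $t$, this gives $z_s\in[D]_h\cap B(z,t)$. For $s=2Kt$, it gives $d(z_s)>2t$, so $B(z_s,t)\subset[D]_h$. Every point of $[D]_h\cap B(z,t)$ is joined to this ball by an upward vertical segment, which stays in $[D]_h$ by monotonicity. This proves the claim. ∎
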